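\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\charfun}{\ensuremath{\mathbbm 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Chebyshev splines with measurable weights]{Projection operators onto spaces of Chebyshev splines with measurable weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest linear space of weights for which the orthogonal projections onto Chebyshev splines of every order are bounded on $L^\infty$ independently of the knots. For a fixed order $k$, the first weight may in addition be multiplied by any positive measurable function whose supremum is less than $k/(k-1)$ times its infimum. This fails at the ratio $\sqrt{k^2+1}/(k-1)$.
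\end{abstract}
\maketitle

\section{Introduction}
In this paper, we ask how irregular the weights of a Chebyshev spline space can be before the orthogonal projection onto this space loses its knot independent bound on $L^\infty$. For polynomial splines, such a bound is Shadrin's theorem \cite{Shadrin2001}. It underlies the martingale type results for spline projections, for instance almost everywhere convergence \cite{PS2014} and unconditionality \cite{P2014}, so it is natural to look for the limits of its validity.

We first fix the terminology. Let $k\geq 2$ and let $w_1,\ldots,w_k$ be measurable functions on $[0,1]$ with $M^{-1}\leq w_i\leq M$. Given a partition $\Delta$ of $[0,1]$ into intervals, let $V_1$ be the space of step functions on $\Delta$ and put
\[
V_{j+1}=\Big\{c+\int_0^{\cdot}w_{k-j+1}(y)v(y)\dif y : c\in\mathbb R,\ v\in V_j\Big\},\qquad j=1,\ldots,k-1.
\]
The space of Chebyshev splines of order $k$ is $w_1V_k$; for smooth weights this is the usual definition. We denote by $P_\Delta$ the orthogonal projection of $L^2[0,1]$ onto $w_1V_k$ and by $\|P_\Delta\|_\infty$ its norm on $L^\infty$. The following results on the finiteness of $\sup_\Delta\|P_\Delta\|_\infty$ are known.
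\begin{enumerate}[(i)]
\item It holds for constant weights \cite{Shadrin2001}; a shorter proof is in \cite{Golitschek2014}.
\item Keryan and Passenbrunner \cite{KP2018} proved it for $w_i\in C^{k-i+1}$.
\item The same authors showed in \cite{KP2020}, by perturbing (i), that the bound in (ii) depends only on $k$, $M$ and the moduli of continuity of the weights. They also treated polynomial splines with a continuous weight in the inner product.
\end{enumerate}
This leaves open whether any regularity is needed at all. We show that some is needed, and we identify it. For $b\in L^\infty[0,1]$ and an interval $I$, let $b_I$ be the mean of $b$ over $I$ and set
\[
\omega(b,I)=\frac1{|I|}\sup_{J}\Big|\int_J(b-b_I)\dif x\Big|,
\]
where $J$ runs through the subintervals of $I$. A \emph{chain} is a finite sequence of subintervals of $[0,1]$ that all have the same left endpoint or all have the same right endpoint, each being at most half as long as its predecessor. Let $n_b(\delta)$ be the supremum of the number of members of a chain all of whose members satisfy $\omega(b,I)>\delta$, and define
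\[
\mathcal R=\{b\in L^\infty[0,1]: n_b(\delta)<\infty\text{ for all }\delta>0\}.
\]
This is a closed subspace of $L^\infty$. It contains all functions that have one-sided limits everywhere and all bounded functions of vanishing mean oscillation (see Section \ref{sec:R}). Our main result is the following.

\begin{thm}\label{thm:general}
Suppose that there are $g_1,\ldots,g_k\in\mathcal R$ and $\kappa_1,\ldots,\kappa_k\geq1$ with
\begin{equation}\label{eq:hyp}
g_1\leq w_1^2\leq\kappa_1^2g_1,\qquad g_\nu\leq w_\nu\leq\kappa_\nu g_\nu\quad(2\leq\nu\leq k),\qquad
\theta:=\frac{k-1}{k}\,\kappa_1(\kappa_2\cdots\kappa_k)^2<1.
\end{equation}
Then, for all partitions $\Delta$,
\[
\|P_\Delta f\|_\infty\leq C\|f\|_\infty,\qquad f\in L^\infty[0,1],
\]
where $C$ depends only on $k$, $M$, $\theta$ and the functions $n_{g_\nu}$.
\end{thm}

The case $\kappa_1=\cdots=\kappa_k=1$ covers all weights with $w_1^2,w_2,\ldots,w_k\in\mathcal R$ and contains (i)--(iii). For constant $g_\nu$, no regularity is assumed and $C$ depends only on $k,M,\theta$. The next two theorems show that the number $(k-1)/k$ is almost optimal and that the space $\mathcal R$ is optimal.

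\begin{thm}\label{thm:ratio}
Let $\Lambda_k=1+2^{k/(k-1)}/(k-1)$.
\begin{enumerate}[(a)]
\item Let $w_2=\cdots=w_k=1$. There is a weight $w_1$ taking only the values $1$ and $\sqrt{\Lambda_k}$ for which $\sup_\Delta\|P_\Delta\|_\infty=\infty$.
\item If $k=2$ and $c\leq w_1^2/w_2\leq\Lambda c$ with $c>0$ and $\Lambda<\Lambda_2=5$, then $\|P_\Delta\|_\infty$ is bounded in terms of $M$ and $\Lambda$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:class}
Let $b\in L^\infty[0,1]\setminus\mathcal R$. Then there are real numbers $\varepsilon$ of arbitrarily small modulus so that, for all sufficiently large $k$, the weights $w_1^2=1+\varepsilon b$, $w_2=\cdots=w_k=1$ give $\sup_\Delta\|P_\Delta\|_\infty=\infty$.
\end{thm}

Thus $\mathcal R$ is the largest linear space $X\subset L^\infty$ containing the constants such that $w_1^2,w_2,\ldots,w_k\in X$ implies uniform boundedness for every $k$. By smoothing the weight in Theorem \ref{thm:ratio}(a), we also see that no bound in terms of $k$ and $M$ alone holds in general, even for $C^\infty$ weights.

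For $w_2=\cdots=w_k=1$, the critical value of the ratio $\sup w_1/\inf w_1$ is $\sqrt5$ if $k=2$. For every $k$ it lies between
\[
\frac k{k-1}\qquad\text{and}\qquad\sqrt{\Lambda_k}\leq\frac{\sqrt{k^2+1}}{k-1}.
\]
We do not know its exact value for $k\geq3$, and we do not claim that the exponent of $\kappa_2\cdots\kappa_k$ in \eqref{eq:hyp} is optimal.

The article is organized as follows. In Section 2, we reduce the problem to the decay of certain quotients of Gram determinants. In Section 3, we estimate these quotients for polynomial splines with a measurable weight in the inner product. That section does not use Shadrin's theorem; it gives a proof of it with the best possible rate of decay. Section 4 contains the proof of Theorem \ref{thm:general}, and Section 5 the proofs of Theorems \ref{thm:ratio} and \ref{thm:class}.

\section{Preliminaries}\label{sec:prel}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $k$ and $M$, and $A\simeq B$ if $A\lesssim B\lesssim A$. A matrix or kernel is \emph{totally positive} if all its minors are non-negative. We use the following facts from \cite{Karlin1968,Pinkus2010}. The composition formula reads
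\begin{equation}\label{eq:comp}
\det\Big(\int f_ig_j\dif\mu\Big)_{i,j=1}^m=\int_{x_1<\cdots<x_m}\det\big(f_i(x_j)\big)\det\big(g_i(x_j)\big)\dif\mu^m(x).
\end{equation}
Fischer's inequality says that the determinant of a totally positive block matrix with square diagonal blocks is at most the product of the determinants of these blocks. Finally, the inverse $(a_{ij})$ of a totally positive matrix satisfies $(-1)^{i+j}a_{ij}\geq0$.

Let $\rho=w_1^2$ and let $Q_\Delta$ be the orthogonal projection of $L^2(\rho\dif x)$ onto $V_k$. Then $P_\Delta f=w_1Q_\Delta(f/w_1)$, and so $\|P_\Delta\|_\infty\simeq\|Q_\Delta\|_\infty$.

\subsection{The space $\mathcal R$}\label{sec:R}
The map $b\mapsto\omega(b,I)$ is a seminorm bounded by $2\|b\|_\infty$. Hence $\mathcal R$ is a closed subspace of $L^\infty$. Since $\omega(b,I)\leq|I|^{-1}\int_I|b-b_I|$, it contains $\mathrm{VMO}\cap L^\infty$.

If $a$ is an endpoint of $I$, then $\omega(\charfun_{[c,1]},I)$ is at most $|c-a|/|I|$ for $c\in I$ and is zero for $c\notin I$. Its sum over a chain is therefore at most $2$. Integration with respect to $c$ gives $n_b(\delta)\leq2\Var(b)/\delta$. Thus $\mathcal R$ contains the functions of bounded variation and their uniform limits.

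\subsection{B-spline functions}
We write the partition as $0=t_{k-1}<\cdots<t_{n+1}=1$. We extend it to a sequence $(t_i)_{i\in\mathbb Z}$ with a constant step smaller than all grid intervals, and we set all weights equal to $1$ outside $[0,1]$. Following \cite{BP1997}, define $N_{i,1}=\charfun_{[t_i,t_{i+1})}$ and, for $1\leq j<k$,
\begin{equation}\label{eq:rec}
\mu_{i,j}=\int_{\mathbb R}N_{i,j}w_{k-j+1},\qquad F_{i,j}(x)=\frac1{\mu_{i,j}}\int_{-\infty}^xN_{i,j}w_{k-j+1},\qquad N_{i,j+1}=F_{i,j}-F_{i+1,j}.
\end{equation}
Put $N_i=N_{i,k}$, $I_i=[t_i,t_{i+k}]$ and $h_i=|I_i|$. Let $J_i$ be a largest knot interval in $I_i$. It lies in $[0,1]$ if $0\leq i\leq n$.

The function $N_{i,j}$ is non-negative, positive on $(t_i,t_{i+1})$ and supported in $[t_i,t_{i+j}]$. Moreover, $\sum_iN_{i,j}=1$ and the kernel $N_i(x)$ is totally positive. For smooth weights, $w_1N_i$ is a positive multiple of the usual Chebyshevian B-spline and these facts are classical \cite[Chapter 9]{Schumaker1981}. They extend to measurable weights because \eqref{eq:rec} is stable under almost everywhere convergence of weights with values in $[M^{-1},M]$.

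The next lemma uses the dual functionals of de Boor--Fix type (cf.\ \cite{Barry1996}). The point is that its constants involve no derivatives of the weights.

\begin{lem}\label{lem:stab}
If $v=\sum_lc_lN_l$, then $|c_i|\lesssim h_i^{-1}\|v\|_{L^1(J_i)}$. Consequently, $(N_i)_{i=0}^n$ is a basis of $V_k$ and
\begin{equation}\label{eq:stab}
\int_0^1\Big|\sum_{i=0}^nc_iN_i\Big|^r\simeq\sum_{i=0}^n|c_i|^rh_i\quad(r=1,2),\qquad\mu_{i,j}\simeq t_{i+j}-t_i.
\end{equation}
\end{lem}
\begin{proof}
Put $v_0=v$ and $v_{\nu-1}'=w_{\nu+1}v_\nu$ for $1\leq\nu<k$, so that $v_{k-1}$ is a step function. Let $\psi_0=1$ and $\psi_\nu'=-w_{\nu+1}\psi_{\nu-1}$. Between two zeros of $\psi_\nu$ there is a zero of $\psi_{\nu-1}$, and the same holds for the homogeneous system with $\psi_0=0$. Hence the $k-1$ constants of integration can be chosen so that $\psi_{k-1}$ vanishes at $t_{i+1},\ldots,t_{i+k-1}$. Then each $\psi_\nu$ with $\nu\geq1$ has a zero in $I_i$, which gives $|\psi_\nu|\leq(Mh_i)^\nu$ on $I_i$.

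The function $\sum_{\nu=0}^{k-1}\psi_\nu v_\nu$ has derivative zero between the knots and has no jumps in $(t_i,t_{i+k})$. So it is constant there. The constant is $0$ for $v=N_l$ with $l\neq i$, since $N_l$ vanishes on a knot interval in $I_i$, and it is $1$ for $v=1$. Therefore it equals $c_i$.

It remains to see that $|v_\nu|\lesssim|J_i|^{-\nu-1}\|v\|_{L^1(J_i)}$ on $J_i$. By scaling, assume $J_i=[0,1]$. The norm $\|v\|_{L^1}$ is a continuous function of the initial values $(v_\nu(0))_\nu$ and of the weights, the latter in the weak$^*$ topology. It vanishes only if all initial values do. The estimate follows by compactness.

The first relation in \eqref{eq:stab} now follows from the bounded overlap of the supports. The second follows from the lemma for the order $j$.
\end{proof}

\subsection{Quotients of Gram determinants}
Let $G=(\int_0^1N_iN_j\rho\dif x)_{i,j=0}^n$. This matrix is totally positive by \eqref{eq:comp}. We denote by $G[i,j]$ its principal submatrix with indices $i,\ldots,j$, and we define
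\begin{equation}\label{eq:gamma}
\gamma_{ij}=\frac{\det(G_{l,l'+1})_{l,l'=i}^{j-1}}{\det(G_{ll'})_{l,l'=i}^{j-1}}\quad(i<j),\qquad\gamma_{ii}=1.
\end{equation}

\begin{lem}\label{lem:gamma}
There is $q_0<1$, depending only on $k$ and $M$, so that for $0\leq i\leq l\leq j\leq n$ the following holds.
\begin{enumerate}[(a)]
\item If $i'\leq i$, $j\leq j'$ and $a_{ij}$ is the $(i,j)$ entry of $G[i',j']^{-1}$, then $h_j|a_{ij}|\simeq\gamma_{ij}$.
\item $\gamma_{ij}\lesssim\gamma_{il}\gamma_{lj}$ and, if $i<n$, $\gamma_{i,i+1}\lesssim1$.
\item $\gamma_{ij}\lesssim q_0^{j-i}(h_j/h_i)^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:stab}, all eigenvalues of the band matrix $\hat G=(G_{ij}/\sqrt{h_ih_j})$ and of its principal submatrices are $\simeq1$. Let $A=\hat G[i,j]$ and $B=\diag(\hat G[i,l-1],\hat G[l,j])$. The eigenvalues of $B^{-1}A$ are $\simeq1$. At most $2k$ of them differ from $1$, because $A-B$ has rank at most $2k$. Thus
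\begin{equation}\label{eq:split}
\det G[i,j]\simeq\det G[i,l-1]\det G[l,j],\qquad G_{jj}\simeq h_j.
\end{equation}
Applying Fischer's inequality to the numerator in \eqref{eq:gamma} and \eqref{eq:split} to the denominator gives the first part of (b). The second part holds because $G_{i,i+1}\lesssim h_i$.

The cofactor that gives $a_{ij}$ has the diagonal blocks $G[i',i-1]$, the matrix in the numerator of \eqref{eq:gamma}, and $G[j+1,j']$. So Fischer's inequality and \eqref{eq:split} yield $h_j|a_{ij}|\lesssim\gamma_{ij}$.

For the converse we use an observation from \cite{BJP1982}. Deleting the first or last index $u\notin\{i,j\}$ of a principal submatrix changes $a_{ij}$ into $a_{ij}-a_{iu}a_{uj}/a_{uu}$. By the sign pattern of the two inverses, this does not increase the modulus. Hence
\[
|a_{ij}|\geq\big|(G[i,j]^{-1})_{ij}\big|=\gamma_{ij}\frac{\det G[i,j-1]}{\det G[i,j]}\simeq\frac{\gamma_{ij}}{h_j}.
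\]
Finally, by Demko's theorem \cite{Demko1977}, the entries of the inverse of a band matrix decay geometrically, with constants depending only on the band width and the $\ell^2$ norms of the matrix and its inverse. Applied to $\hat G$ and combined with (a), this is (c).
\end{proof}

\begin{lem}\label{lem:compare}
Assume \eqref{eq:hyp} and let $\tilde\gamma_{ij}$ be the quotient \eqref{eq:gamma} for the weights $w_1,g_2,\ldots,g_k$. Then $\gamma_{ij}\lesssim(\kappa_2\cdots\kappa_k)^{2(j-i)}\tilde\gamma_{ij}$.
\end{lem}
\begin{proof}
Note that $\kappa_\nu<2$, so the new weights lie between $(2M)^{-1}$ and $M$. For $x_1<\cdots<x_d$, we have
\[
\det\big(N_{i+l-1,s+1}(x_{l'})\big)_{l,l'=1}^d=\int_{y_0<x_1<y_1<\cdots<x_d<y_d}\det\big(F_{i+l,s}'(y_{l'})\big)_{l,l'=0}^d\dif y.
\]
Indeed, after integrating and adding up columns, the right hand side is the determinant with the rows $(F_{i+l,s}(x_1),\ldots,F_{i+l,s}(x_d),1)$. It remains to subtract from each row the next one.

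Let $m=j-i$. Iterating this formula, we get
\[
\det\big(N_{i+l-1}(x_{l'})\big)_{l,l'=1}^m=\frac{W_i(x)}{c_i},\qquad c_i=\prod_{s=1}^{k-1}\prod_{l=0}^{m+k-s-1}\mu_{i+l,s}.
\]
Here $W_i(x)$ is the integral, over a set independent of the weights, of a product in which $w_\nu$ occurs exactly $m+\nu-1$ times ($2\leq\nu\leq k$). If $\tilde W_i$ is the same integral for $g_2,\ldots,g_k$, then $\tilde W_i\leq W_i\lesssim(\kappa_2\cdots\kappa_k)^m\tilde W_i$. By \eqref{eq:comp},
\[
\gamma_{ij}=\prod_{s=1}^{k-1}\frac{\mu_{i,s}}{\mu_{j+k-s,s}}\cdot\frac{\int W_iW_{i+1}\prod_l\rho(x_l)\dif x}{\int W_i^2\prod_l\rho(x_l)\dif x}.
\]
By \eqref{eq:stab}, the first factor changes only by a bounded factor when we change the weights. The lemma follows.
\end{proof}

\section{Polynomial splines with a measurable weight}\label{sec:poly}
In this section $p=k-1$ and $w_2=\cdots=w_k=1$, so that the $N_i$ are the polynomial B-splines. Our aim is the following estimate.

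\begin{thm}\label{thm:poly}
Let $1\leq\kappa\leq2$, let $\sigma$ be measurable with $1\leq\sigma\leq\kappa^2$, and let $\gamma_{ij}^\sigma$ be the quotient \eqref{eq:gamma} for the matrix $G=(\int_{\mathbb R}N_lN_{l'}\sigma\dif x)$. Then
\[
\gamma_{ij}^\sigma\leq C\Big(\frac{k-1}{k}\,\kappa\Big)^{j-i},
\]
where $C$ depends only on $k$.
\end{thm}

The proof rests on two lemmas on determinants, given in Section 3.1. The first is responsible for the factor $(k-1)/k$. The second is responsible for the factor $\kappa$, where a direct estimate of the weight would give $\kappa^2$. In Section 3.2, we transfer both lemmas to B-splines, and in Section 3.3, we combine them.

\subsection{Two lemmas on determinants}
For strictly increasing $d$-tuples $t,x$ and an integer $q\geq0$, let
\[
D_q(t;x)=\det\big((t_i-x_j)_+^q\big)_{i,j=1}^d,
\]
where $u_+^0=\charfun_{u>0}$. By the theorem of Schoenberg and Whitney \cite{SW1953}, $D_q(t;x)\geq0$. The inequality is strict if and only if $t_{j-q-1}<x_j<t_j$ for all $j$. Here $t_i=-\infty$ for $i\leq0$, and for $q=0$ the criterion assumes that no $x_j$ is a knot.

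\begin{lem}\label{lem:turan}
If no $x_j$ is a knot, then $D_{p-1}(t;x)D_{p+1}(t;x)\leq D_p(t;x)^2$.
\end{lem}
\begin{proof}
It suffices to consider $x$ in the convex set $\Omega$ of increasing tuples with $t_{j-p}<x_j<t_j$ for all $j$. On $\Omega$, the matrices $A_q=((t_i-x_j)_+^q)$, $q=p-1,p,p+1$, are continuous and have positive determinants. With $T=\diag(t_i)$ and $X=\diag(x_j)$, we have $A_{q+1}=TA_q-A_qX$. Putting $H=A_p^{-1}A_{p-1}$, we obtain
\[
A_p^{-1}A_{p+1}A_p^{-1}A_{p-1}=A_p^{-1}TA_{p-1}-XH=\mathrm{Id}+HX-XH.
\]
Let $\ell_i\in\lin\{(t_l-\cdot)_+^p:1\leq l\leq d\}$ satisfy $\ell_i(x_j)=\delta_{ij}$. Then $H_{ij}=-\ell_i'(x_j)/p$. For $j\neq i$, Cramer's rule and $D_p\geq0$ show that $(-1)^{i-j}\ell_i\geq0$ near $x_j$ on the side facing away from $x_i$. Hence the matrix
\[
Y_{ij}=(-1)^{i-j}\ell_i'(x_j)(x_j-x_i)/p
\]
has non-negative entries and zero diagonal, and
\[
\det(\mathrm{Id}-Y)=D_{p-1}D_{p+1}/D_p^2>0.
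\]
By the Perron--Frobenius theorem, the spectral radius of $Y$ is an eigenvalue, so it never equals $1$ on $\Omega$. If $x_1<t_1<x_2<\cdots<x_d<t_d$, all these matrices are triangular and the spectral radius is $0$. By continuity, it is less than $1$ on all of $\Omega$. Therefore
\[
\log\det(\mathrm{Id}-Y)=-\sum_{\nu\geq1}\frac{\operatorname{tr}Y^\nu}{\nu}\leq0.\qedhere
\]
\end{proof}

For increasing tuples, $s\leq t$ means $s_j\leq t_j$ for all $j$. We write $K[t;y]$ for the submatrix of $K$ with rows $t$ and columns $y$, and $U[y]$ for the submatrix of $U$ with all rows and the columns $y$.

\begin{lem}\label{lem:mixture}
Let $K$ be a totally positive matrix and let $s\leq t$ be increasing $d$-tuples of row indices. Then there are finitely many real matrices $U_\Gamma$ with $d$ rows so that, for all increasing $d$-tuples $y\leq x$ of column indices,
\[
\det K[t;y]\det K[s;x]=\sum_\Gamma\det U_\Gamma[y]\det U_\Gamma[x].
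\]
\end{lem}

We use two known results.

First, for every totally positive matrix $K$ there is a planar network in a rectangle with the following properties \cite{Brenti1995,FZ2000}. Its edges have positive weights and are directed from left to right. Its sources lie on the left side and its sinks on the right side, both numbered from top to bottom. The minor $\det K[t;y]$ is the total weight of the families of vertex disjoint paths from the sources $t$ to the sinks $y$.

Second, let a bipartite graph with positive edge weights be embedded in a disc, with distinguished vertices of one class placed in order on the boundary. Suppose that the other class has $d$ more vertices than there are undistinguished vertices in the first class. Then there is a matrix $U$ with $d$ rows so that $\det U[y]$ is the total weight of the matchings that cover all undistinguished vertices and exactly the distinguished vertices $y$. This version of Kasteleyn's theorem is the weighted form of \cite[Theorem 3]{Speyer2016}.

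Superposing two path families, as we do below, is a standard way to study products of minors; see \cite{Skandera2004}.

\begin{proof}[Proof of Lemma \ref{lem:mixture}]
Take a network for $K$. By adding edges, we may assume that its sources and sinks have degree one. Split each inner vertex $v$ into a vertex $v^-$ carrying the incoming edges and a vertex $v^+$ carrying the outgoing edges, and join these two by an edge of weight $1$. Counting sources as $+$ and sinks as $-$, we get a planar bipartite graph. Path families from $t$ to $y$ correspond, with the same weights, to matchings that cover the inner vertices and exactly the sources $t$ and the sinks $y$.

Superpose a red matching for $(t,y)$ and a blue matching for $(s,x)$. The union consists of double edges, cycles and disjoint paths with alternating colours. These paths have red ends at $t\setminus s$ and $y\setminus x$, and blue ends at $s\setminus t$ and $x\setminus y$. Since the graph is bipartite, the two ends of a path have equal colours if it joins a source to a sink, and different colours otherwise.

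We claim that no path joins a source to a sink. Otherwise, consider the topmost such path, with source $\alpha$ and sink $\beta$. By planarity, the ends at sources smaller than $\alpha$ are paired among themselves. So $s$ and $t$ have equally many entries smaller than $\alpha$, and $s\leq t$ forces $\alpha\in s\setminus t$. In the same way, $y\leq x$ forces $\beta\in y\setminus x$. The two ends then have different colours, which is a contradiction.

Hence the paths with an end at a source form a system $\Gamma$ of disjoint alternating paths that join $t\setminus s$, by red ends, to $s\setminus t$, by blue ends. The set of all such coloured systems does not depend on $x$ and $y$. Given $\Gamma$, delete its vertices and the sources outside $s\cup t$. In the remaining graph, the red and the blue matching are arbitrary, subject only to covering all non-sinks and exactly the sinks $y$ and $x$, respectively.

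Apply Kasteleyn's theorem to this graph, with the sinks distinguished. Multiplying one row of the resulting matrix by the square root of the weight of $\Gamma$ gives $U_\Gamma$.
\end{proof}

\subsection{Consequences for B-splines}
After a shift of indices, we have to estimate $\gamma_{0m}^\sigma$ for $m\geq1$. Let $J=[t_0,t_{m+p}]$. Using divided differences, define for $1\leq i\leq m$
\[
\Phi_i(x)=[t_i,\ldots,t_{i+p}](\cdot-x)_+^p=1-F_{i,p}(x),\qquad B_i=-\Phi_i'.
\]
Thus $B_i$ is a B-spline of order $p$ with integral one, and $\Phi_i=\sum_{l<i}N_l$. For $x_1<\cdots<x_m$ in $J$ and bounded functions $f,g$ on $J$, put
\begin{align*}
E_q(x)&=\det\big([t_i,\ldots,t_{i+p}](\cdot-x_j)_+^q\big)_{i,j=1}^m,\\
\mathcal B(f,g)&=\det\Big(\iint_{y,x\in J,\ y<x}f(y)B_i(y)\,g(x)\Phi_j(x)\dif y\dif x\Big)_{i,j=1}^m.
\end{align*}

\begin{lem}\label{lem:transfer}
\begin{enumerate}[(a)]
\item $E_{p-1},E_p,E_{p+1}\geq0$, and $E_{p-1}E_{p+1}\leq kE_p^2$ almost everywhere.
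\item $\mathcal B(f,f)\geq0$ for every real step function $f$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d=m+p$, $t=(t_1,\ldots,t_d)$ and $a=(-pL,\ldots,-2L,-L)$, where $L\to\infty$. For $q\geq p-1$, expand the first $p$ columns of $D_q(t;a,x)$ by the binomial theorem. The term of highest order in $L$ is the one containing the columns $(t_i^\nu)_i$, $\nu=0,\ldots,p-1$. Passing to divided differences in the rows, we obtain
\begin{equation}\label{eq:limit}
D_q(t;a,x)=c(L)\,|a_1\cdots a_p|^q\prod_{\nu=0}^{p-1}\binom q\nu\cdot\big(E_q(x)+o(1)\big),
\end{equation}
where $c(L)>0$ does not depend on $q$ or $x$. Now (a) follows from Lemma \ref{lem:turan}, since
\[
\prod_{\nu=0}^{p-1}\frac{\binom p\nu^2}{\binom{p-1}\nu\binom{p+1}\nu}=(p+1)\Big(\frac p{p+1}\Big)^p\leq k.
\]

For (b), let $\Xi\subset J$ be finite. Let $W$ be the matrix indexed by $\Xi$ with entries $f(\xi)f(\xi')$ for $\xi<\xi'$, entries $f(\xi)^2/2$ on the diagonal and zeros below it. Then $W+W^T$ is positive semidefinite, and so $\det(UWU^T)\geq0$ for every real matrix $U$ with $m$ rows. Since $W$ is upper triangular, $\det W[y;x]=0$ unless $y\leq x$. The Cauchy--Binet formula therefore gives
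\begin{equation}\label{eq:psd}
\sum_{y\leq x}\det U[y]\det W[y;x]\det U[x]\geq0,
\end{equation}
where $y$ and $x$ are increasing $m$-tuples from $\Xi$.

Let $s_1<t_1<s_2<\cdots<s_d<t_d$. We apply Lemma \ref{lem:mixture} to the matrix $((u-\xi)_+^{p-1})$ with $u\in s\cup t$ and $\xi\in a\cup\Xi$, and to the column tuples $(a,y)\leq(a,x)$. By row reduction of the columns $a$, the numbers $\det U_\Gamma[a,y]$ are the maximal minors of a matrix with $m$ rows. So \eqref{eq:psd} yields
\[
\sum_{y\leq x}D_{p-1}(t;a,y)\det W[y;x]\,D_{p-1}(s;a,x)\geq0.
\]
Integration over all such $s$ turns $D_{p-1}(s;a,x)$ into $p^{-d}D_p(t;a,x)$. By \eqref{eq:limit}, we conclude that $\sum E_{p-1}(y)\det W[y;x]E_p(x)\geq0$. Equivalently,
\[
\det\Big(\sum_{\xi,\xi'\in\Xi}B_i(\xi)W_{\xi\xi'}\Phi_j(\xi')\Big)_{i,j=1}^m\geq0.
\]
For uniform grids $\Xi$, the entries are, up to a common positive factor, Riemann sums of the entries of $\mathcal B(f,f)$. This proves (b).
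\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}
Let $H=(\int_J\Phi_i\Phi_j\sigma)_{i,j=1}^m$ and $Z(\sigma)=\det H$.

\emph{Step 1: We have $\gamma_{0m}^\sigma\leq C\,\mathcal B(1,\sigma)/Z(\sigma)$.}
The entries of $\mathcal B(1,\sigma)$ are $\int_J(1-\Phi_i)\Phi_j\sigma$. Without changing determinants, we can replace the systems $(1-\Phi_i)$ and $(\Phi_j)$ by
\[
\Big(N_1,\ldots,N_{m-1},\sum_{l\geq m}N_l\Big)\qquad\text{and}\qquad\Big(\sum_{l\leq0}N_l,N_1,\ldots,N_{m-1}\Big).
\]
Expanding the two sums writes $\mathcal B(1,\sigma)$ as a sum of determinants, which are non-negative by total positivity. One of them is the numerator of $\gamma_{0m}^\sigma$. Moreover, by \eqref{eq:split},
\[
Z(\sigma)\leq\int_J\Phi_1^2\sigma\cdot\det G[1,m-1]\leq4h_0\det G[1,m-1]\leq C\det G[0,m-1].
\]

\emph{Step 2: Extremal weights.}
The quotient $\mathcal B(1,\sigma)/Z(\sigma)$ is weak$^*$ continuous, so it attains its maximum on the set $\{1\leq\sigma\leq\kappa^2\}$. We may assume that the maximum is positive. We show that it is attained at a step function with values $1$ and $\kappa^2$ that has at most $m$ upward jumps.

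Let $\sigma$ be a maximizer and $\mathcal S=\lin\{\Phi_1,\ldots,\Phi_m\}$. Define $r\in1+\mathcal S$ and $\tilde r\in\mathcal S$ by
\[
\int_Jrv\sigma=0,\qquad\int_J\tilde rv\sigma=v(t_0),\qquad v\in\mathcal S.
\]
With $\mathbf 1=(1,\ldots,1)^T=(\Phi_i(t_0))_i$ and $u=(\int_J\Phi_j\sigma)_j$, we have $\mathcal B(1,\sigma)=\det(\mathbf 1u^T-H)$. Therefore
\begin{equation}\label{eq:r0}
(-1)^m\frac{\mathcal B(1,\sigma)}{Z(\sigma)}=1-\mathbf 1^TH^{-1}u=r(t_0)=1-\int_J\tilde r\sigma.
\end{equation}
The derivative of this expression with respect to $\sigma$ in a direction $\eta$ is $-\int_Jr\tilde r\eta$. Hence, almost everywhere, $\sigma=1$ where $(-1)^mr\tilde r>0$ and $\sigma=\kappa^2$ where $(-1)^mr\tilde r<0$.

The derivatives $r'$ and $\tilde r'$ are linear combinations of the $m$ B-splines $B_i$, so they change sign at most $m-1$ times. Thus $r\tilde r$ changes sign at most $2m$ times.

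It remains to discuss zero intervals. The space $\mathcal S$ consists of the splines of order $k$ with knots $t_1,\ldots,t_{m+p}$ that are constant to the left of $t_1$ and vanish to the right of $t_{m+p}$. If $r$ vanished on a knot interval in $J$, its part to the left of that interval would belong to $\mathcal S$. This part would be zero by orthogonality, contradicting $r(t_0)\neq0$. If $\tilde r$ vanishes on a knot interval, its part to the right of that interval belongs to $\mathcal S$ and vanishes at $t_0$, so it is zero. To the right of the support of $\tilde r$ we may redefine $\sigma=1$. This changes neither $\tilde r$ nor \eqref{eq:r0}, and the new maximizer has the required form.

\emph{Step 3: For such a weight, $\mathcal B(1,\sigma)\leq\kappa^m\mathcal B(\sigma,1)$.}
For increasing tuples, $\det(\charfun_{y_i<x_j})$ is almost everywhere the indicator function of the set $\{y_1<x_1<y_2<\cdots<y_m<x_m\}$. Using \eqref{eq:comp} twice, we get
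\[
\mathcal B(f,g)=\int\prod_{j=1}^mf(y_j)g(x_j)\dif\pi,
\]
where $\dif\pi=p^mE_{p-1}(y)E_p(x)\dif y\dif x$ is a non-negative measure on this set. Let $z_1,\ldots,z_{m'}$, $m'\leq m$, be the points where $\sigma$ jumps upward, and put
\[
e_l=\prod_{j=1}^m\sgn(y_j-z_l)\sgn(x_j-z_l),\qquad e=\sum_{l=1}^{m'}e_l,\qquad\dif\tilde\pi=\prod_{j=1}^m\sqrt{\sigma(y_j)\sigma(x_j)}\dif\pi.
\]
We have $e_l=-1$ if $z_l$ lies in one of the disjoint intervals $(y_j,x_j)$, and $e_l=1$ almost everywhere else. Hence $\prod_j\sigma(x_j)/\sigma(y_j)\leq\kappa^{m'-e}$, which gives
\[
\mathcal B(1,\sigma)\leq\kappa^{m'/2}\int\kappa^{-e/2}\dif\tilde\pi,\qquad\mathcal B(\sigma,1)\geq\kappa^{-m'/2}\int\kappa^{e/2}\dif\tilde\pi.
\]
The $\tilde\pi$-integral of any monomial in $e_1,\ldots,e_{m'}$ equals $\mathcal B(f,f)$ for a step function $f$ with $|f|=\sqrt\sigma$. It is non-negative by Lemma \ref{lem:transfer}(b). Expanding the hyperbolic sine into its power series, we obtain
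\[
\int(\kappa^{e/2}-\kappa^{-e/2})\dif\tilde\pi\geq0,
\]
and the claim follows.

\emph{Step 4: Conclusion.}
We have
\[
B_i(y)=p\,[t_i,\ldots,t_{i+p}](\cdot-y)_+^{p-1},\qquad\int_y^\infty\Phi_j=\frac1k\,[t_j,\ldots,t_{j+p}](\cdot-y)_+^{p+1}.
\]
Thus \eqref{eq:comp} and Lemma \ref{lem:transfer}(a) yield
\[
\mathcal B(\sigma,1)=\Big(\frac pk\Big)^m\int E_{p-1}E_{p+1}\prod_j\sigma(y_j)\dif y\leq k\Big(\frac pk\Big)^m\int E_p^2\prod_j\sigma(y_j)\dif y=k\Big(\frac pk\Big)^mZ(\sigma).
\]
By Step 3, the maximum of $\mathcal B(1,\sigma)/Z(\sigma)$ is at most $k(\kappa p/k)^m$. Together with Step 1, this proves the theorem.\qed

\section{From polynomial splines to the general case}\label{sec:general}
Throughout this section we assume \eqref{eq:hyp}. We call an index $l$ \emph{$\delta$-flat} if $I_l\subset[0,1]$ and $\omega(g_\nu,I_l)\leq\delta$ for $\nu=1,\ldots,k$. We first treat blocks of flat indices.

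\begin{lem}\label{lem:flat}
There is $C_0=C_0(k,M)$ and, for each positive integer $L$, a number $\delta=\delta(k,M,L)>0$ so that $\gamma_{i,i+L}\leq C_0\theta^L$ whenever $i,\ldots,i+L$ are all $\delta$-flat.
\end{lem}
\begin{proof}
We mark objects belonging to the weights $w_1,g_2,\ldots,g_k$ with a tilde, and polynomial ones with the superscript $0$. By Lemma \ref{lem:compare} and Theorem \ref{thm:poly}, it suffices to find, for small $\delta$, a weight $1\leq\sigma\leq\kappa_1^2$ with $|\tilde\gamma_{i,i+L}-\gamma^\sigma_{i,i+L}|\leq2^{-L}$. So we consider any sequence of weights and partitions, with $k,M,L$ fixed, along which $\delta\to0$. We show that this difference tends to zero for suitable $\sigma$. In doing so, we may pass to subsequences.

We claim that, for $i\leq l\leq i+L$ and $[t_\alpha,t_{\alpha+j}]\subset[t_i,t_{i+L+k}]$,
\begin{equation}\label{eq:close}
\|\tilde N_{\alpha,j}-N^0_{\alpha,j}\|_{L^1(I_l)}=o(h_l),\qquad1\leq j\leq k.
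\end{equation}
This is trivial for $j=1$. If it holds for some $j<k$, we have to prove the same estimate for $\tilde F_{\alpha,j}-F^0_{\alpha,j}$. This function is bounded by $1$ and supported in $J=[t_\alpha,t_{\alpha+j}]$. So there is nothing to prove if $|J\cap I_l|=o(h_l)$, and we may assume $|J\cap I_l|\geq ch_l$ with a fixed $c>0$.

There is $l'\in[i,i+L]$ with $J\subset I_{l'}\subset J\cup I_l$, and then $h_{l'}=O(|J|)$. Let $g=g_{k-j+1}$. We use \eqref{eq:close} on $I_{l'}$ and then integrate by parts, noting that $\Var N^0_{\alpha,j}\leq2$ and $\omega(g,I_{l'})\to0$. Uniformly in $x$, this gives
\[
\int_{-\infty}^x\tilde N_{\alpha,j}\,g=g_{I_{l'}}\int_{-\infty}^xN^0_{\alpha,j}+o(|J|).
\]
Since $\int N^0_{\alpha,j}=|J|/j$, it follows that $\tilde F_{\alpha,j}-F^0_{\alpha,j}\to0$ uniformly. This proves \eqref{eq:close}.

Next, divide each knot interval into $d$ equal cells, where $d\to\infty$ and $d\delta\to0$. On each cell $A$ put $\sigma=\int_A\rho/\int_Ag_1$. Then $1\leq\sigma\leq\kappa_1^2$. Summing over the cells, we find for $x\in I_l$
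\[
\Big|\int_{t_l}^x\big(\rho-(g_1)_{I_l}\sigma\big)\Big|\lesssim(d\delta+d^{-1})h_l=o(h_l).
\]
With \eqref{eq:close} and another integration by parts, we obtain
\[
\frac1{h_l(g_1)_{I_l}}\int\tilde N_l\tilde N_{l'}\rho=\frac1{h_l}\int N_l^0N_{l'}^0\sigma+o(1),\qquad i\leq l,l'\leq i+L.
\]
The quotient \eqref{eq:gamma} does not change when the rows of the matrix are rescaled. The entries on the right are bounded, and by \eqref{eq:stab} the determinant that they give in the denominator of \eqref{eq:gamma} is bounded from below. Hence $\tilde\gamma_{i,i+L}-\gamma^\sigma_{i,i+L}\to0$.
\end{proof}

A partition may have arbitrarily many indices that are not flat. However, Lemma \ref{lem:gamma}(c) already gives decay unless the lengths $h_l$ grow geometrically. Where they do grow, the supports produce a chain, and the definition of $\mathcal R$ applies.

\begin{proof}[Proof of Theorem \ref{thm:general}]
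Fix $q<1$ with $q>\theta$ and $q^2\geq q_0$. By Lemma \ref{lem:gamma}(b), there is $C_1$ so that the numbers $\Gamma_{ij}=C_1q^{-(j-i)}\gamma_{ij}$ satisfy
\[
\Gamma_{ij}\leq\Gamma_{il}\Gamma_{lj},\qquad i\leq l\leq j.
\]
Choose $L$ with $C_0C_1(\theta/q)^L\leq1$ and take $\delta$ from Lemma \ref{lem:flat}. By Lemma \ref{lem:gamma}(b) and (c), there are $C_2,C_3\geq1$ with
\begin{equation}\label{eq:C2}
\Gamma_{l'l}\leq C_2\quad(0\leq l-l'\leq L+1),\qquad\Gamma_{l'l}\leq C_3\big(q^{2(l-l')}h_l/h_{l'}\big)^{1/2}\quad(l'\leq l).
\end{equation}
We show that $\Gamma_{ij}$ is uniformly bounded. By submultiplicativity, it is enough to do so for $k-1\leq i\leq j\leq n+1-k$, so that all supports involved lie in $[0,1]$.

Fix $i$ and put $K=(C_2C_3)^2$. Call an index $l\in[i,n+1-k]$ \emph{dominant} if $h_{l'}\leq Kq^{2(l-l')}h_l$ for all $l'\in[i,l]$. Call it \emph{exceptional} if it is dominant but not $\delta$-flat.

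We first count the exceptional indices. For dominant $l$, the interval $I_l'=[t_i,t_{l+k}]$ satisfies $h_l\leq|I_l'|\leq K'h_l$ with $K'=K/(1-q^2)$. Therefore $\omega(g_\nu,I_l)\leq2K'\omega(g_\nu,I_l')$. Moreover, $|I_{l'}'|\leq KK'q^{2(l-l')}|I_l'|$ if $l'<l$ are both dominant. Choose an integer $d$ with $KK'q^{2d}\leq1/2$. Then the intervals $I_l'$, with $l$ dominant and in a fixed residue class modulo $d$, form a chain. So the number of exceptional indices is at most
\[
d\sum_{\nu=1}^kn_{g_\nu}\Big(\frac\delta{2K'}\Big).
\]

Let $e(j)$ be the number of exceptional indices in $[i,j]$. We prove $\Gamma_{ij}\leq C_2^{1+e(j)}$ by induction on $j$. For $j\leq i+L+1$ this follows from \eqref{eq:C2}. For larger $j$, one of the following cases occurs.
\begin{enumerate}
\item All indices in $[j-L,j]$ are $\delta$-flat. Then $\Gamma_{j-L,j}\leq1$, and so $\Gamma_{ij}\leq\Gamma_{i,j-L}$.
\item Some $l\in[j-L,j]$ is not dominant. By \eqref{eq:C2}, there is $l'\in[i,l)$ with $\Gamma_{l'l}\leq1/C_2$. Then $\Gamma_{ij}\leq\Gamma_{il'}\Gamma_{l'l}\Gamma_{lj}\leq\Gamma_{il'}$.
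\item Some $l\in[j-L,j]$ is exceptional. Then $\Gamma_{ij}\leq C_2\Gamma_{i,l-1}$ and $e(l-1)<e(j)$.
\end{enumerate}
In each case the induction hypothesis gives the claim.

Let $(a_{ij})=G^{-1}$. By Lemma \ref{lem:gamma}(a), we have shown that $h_j|a_{ij}|\leq Cq^{|i-j|}$ for $i\leq j$. The hypotheses are invariant under the reflection $x\mapsto1-x$, which reverses the order of the B-splines. So the same estimate holds for $i\geq j$. Finally,
\begin{equation}\label{eq:final}
|Q_\Delta f|=\Big|\sum_{i,j}a_{ij}N_i\int_0^1fN_j\rho\Big|\leq M^2\|f\|_\infty\max_i\sum_jh_j|a_{ij}|,
\end{equation}
and the theorem follows.
\end{proof}

\section{Sharpness}\label{sec:sharp}
Apart from the proof of Theorem \ref{thm:ratio}(b), we assume $w_2=\cdots=w_k=1$ in this section. Again $p=k-1$. Like the lower bound for $\|P_\Delta\|_\infty$ in \cite{Shadrin2001}, our examples use knots on widely separated scales.

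\subsection{Knots on separated scales}
Let $\tau\subset(0,\infty)$ be a non-empty finite set, let $T=\max\tau$, and let $\beta$ be a weight on $[0,T]$ that is bounded and bounded away from zero. Put $\varphi_s(u)=(1-u/s)_+^p$. There is a unique $r\in1+\lin\{\varphi_s:s\in\tau\}$ that is orthogonal in $L^2(\beta\dif u)$ to all $\varphi_s$, $s\in\tau$. We set $R(\beta,\tau)=r(0)$.

\begin{lem}\label{lem:scales}
Let $|R(\beta,\tau)|\geq1$. Suppose that for each $d$ there is a sequence of tuples $(a,\lambda_1,\ldots,\lambda_d)$, with $\lambda_j>0$ and $0\leq a<a+\lambda_dT<1$, along which
\[
\lambda_j/\lambda_{j+1}\to0\quad(j<d),\qquad\rho(a+\lambda_j\,\cdot)\to\beta\ \text{ weak$^*$ in }L^\infty[0,T]\quad(j\leq d).
\]
Then $\sup_\Delta\|P_\Delta\|_\infty=\infty$.
\end{lem}
\begin{proof}
Suppose that $\|Q_\Delta\|_\infty\leq K$ for all $\Delta$, and let $(a_{ij})=G^{-1}$. The $i$th B-spline coefficient of $Q_\Delta f$ is $\int f\sum_ja_{ij}N_j\,\rho$. Hence Lemma \ref{lem:stab} gives $\sum_jh_j|a_{ij}|\lesssim K$, and Lemma \ref{lem:gamma}(a) gives $\sum_{j\geq i}\gamma_{ij}\lesssim K$.

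Let $0\leq a<\xi_1<\xi_2<\cdots<1$ be finitely many points and let
\[
R_m=R\big(\rho(a+\cdot),\{\xi_1-a,\ldots,\xi_m-a\}\big).
\]
For small $\eta>0$, take a partition with the consecutive knots $t_i=a,a+\eta,\ldots,a+p\eta,\xi_1,\xi_2,\ldots$. Put $A=\{i,\ldots,i+m-1\}$. Let $\sum_{l\in A}c_lN_l$ be the orthogonal projection of $1=\sum_jN_j$ onto $\lin\{N_l:l\in A\}$ in $L^2(\rho\dif x)$. Then
\[
c_i-1=\sum_{l\in A}\big(G[i,i+m-1]^{-1}\big)_{il}\sum_{j\notin A}G_{lj}.
\]
The terms with $j<i$ are $O(\eta)$. The remaining terms vanish unless $l\geq i+m-p$. So Lemma \ref{lem:gamma}(a) gives
\begin{equation}\label{eq:lower}
|1-c_i|\lesssim\sum_{l\in A,\ l\geq i+m-p}\gamma_{il}+O(\eta).
\end{equation}
As $\eta\to0$, the functions $N_l$, $l\in A$, converge boundedly and almost everywhere to the first $m$ B-splines with a $k$-fold knot at $a$. On $[a,\infty)$ these form a basis of $\lin\{(\xi_l-\cdot)_+^p:l\leq m\}$, and their values at $a$ are $1,0,\ldots,0$. Thus $1-c_i\to R_m$. Summing \eqref{eq:lower} over $m$, we get
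\begin{equation}\label{eq:sumR}
\sum_m|R_m|\lesssim K.
\end{equation}

Now let the points $\xi_l$ be those of $a+(\lambda_1\tau\cup\cdots\cup\lambda_d\tau)$, and let $m=d'\cdot\#\tau$ with $1\leq d'\leq d$. Write the function that defines $R_m$ as
\[
1+\sum_{j\leq d'}\sum_{s\in\tau}c_{js}\varphi_s\Big(\frac{x-a}{\lambda_j}\Big),
\]
and put $S_j=1+\sum_{j\leq j'\leq d'}\sum_sc_{j's}$, so that $R_m=S_1$. In the orthogonality relations on the scale $\lambda_j$, substitute $x=a+\lambda_ju$ and divide by $\lambda_j$. The basis functions of the coarser scales then tend to $1$, and those of the finer scales tend to $0$, in $L^1[0,T]$. Hence the linear system for the $c_{js}$ converges to
\[
\int_0^T\varphi_s\Big(S_{j+1}+\sum_{s'\in\tau}c_{js'}\varphi_{s'}\Big)\beta\dif u=0,\qquad s\in\tau,\quad j\leq d'.
\]
This system is block triangular and invertible, and its solution satisfies $S_j=R(\beta,\tau)S_{j+1}$. So $R_m\to R(\beta,\tau)^{d'}$. Now \eqref{eq:sumR} gives $d\lesssim K$ for every $d$, which is impossible.
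\end{proof}

For $\rho=1$ we have $R(1,\{1\})=-(k-1)/k$. Thus \eqref{eq:lower} and the last part of the proof also show that, for $\kappa=1$, the rate $(k-1)/k$ in Theorem \ref{thm:poly} cannot be lowered.

\subsection{Proof of Theorem \ref{thm:ratio}}
(a) Let $u_0=1-2^{-1/p}$. Put $\beta=1$ on $[0,u_0)$ and $\beta=\Lambda_k$ on $[u_0,1]$. Then
\[
\int_0^1(1-u)^p\big(2(1-u)^p-1\big)\beta(u)\dif u=\frac1{k(2k-1)}-(\Lambda_k-1)\frac{p\,2^{-1/p}}{2k(2k-1)}=0.
\]
So $r=1-2\varphi_1$ and $R(\beta,\{1\})=-1$. Let $\rho=\Lambda_k$ on $\bigcup_{j\geq1}[u_0/j!,1/j!]$ and $\rho=1$ elsewhere. Then $\rho(u/j!)\to\beta(u)$ for almost every $u\in[0,1]$, and Lemma \ref{lem:scales} applies with $a=0$.

(b) Let $k=2$ and $0\leq l<n$. On $J=[t_{l+1},t_{l+2}]$ we have $N_{l+1}=1-N_l$, and $N_l'$ is a constant multiple of $w_2$. Let $A_l=\int_JN_l^2\rho$. The substitution $v=N_l(x)$ gives, with some function $1\leq\beta\leq\Lambda$,
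\[
1-\frac{G_{l,l+1}}{A_l}=\frac{\int_0^1v(2v-1)\beta(v)\dif v}{\int_0^1v^2\beta(v)\dif v}\geq\frac{(5-\Lambda)/24}{\Lambda/3}.
\]
The matrix in the numerator of \eqref{eq:gamma} is triangular, with determinant $\prod_{l=i}^{j-1}G_{l,l+1}$. The denominator is at least $\prod_{l=i}^{j-1}A_l$, as we see by restricting the integral in \eqref{eq:comp} to $x_l\in[t_{l+1},t_{l+2}]$. Hence
\[
\gamma_{ij}\leq\Big(1-\frac{5-\Lambda}{8\Lambda}\Big)^{j-i}.
\]
We conclude by Lemma \ref{lem:gamma}(a), reflection and \eqref{eq:final}.\qed

\subsection{Proof of Theorem \ref{thm:class}}
For some $\delta>0$ there are arbitrarily long chains all of whose members satisfy $\omega(b,I)>\delta$. After a reflection, we may assume that each of these chains has a common left endpoint. Extend $b$ by zero and associate with a member $[a,a+\lambda]$ the function $b(a+\lambda\,\cdot)$. These functions lie in a ball of $L^\infty(0,\infty)$, which is weak$^*$ compact and metrizable.

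By a finite covering argument, there is a function $\beta$ in this ball so that each neighbourhood of $\beta$ contains the functions associated with arbitrarily many members of a single chain. Weak$^*$ convergence implies uniform convergence of primitives on $[0,1]$. Therefore $\omega(\beta,[0,1])\geq\delta$, and $\beta$ is not constant.

We now discard the first members of these subchains and thin out the rest. This shows that $\rho=1+\varepsilon b$ and the weight $1+\varepsilon\beta$ satisfy the convergence assumption of Lemma \ref{lem:scales} for every $T$. It remains to find $\varepsilon$ and, for large $k$, a set $\tau$ with $|R(1+\varepsilon\beta,\tau)|\geq1$.

The function $\mathcal L(s)=s\int_0^\infty\beta(u)e^{-su}\dif u$ is continuous on $(0,\infty)$. It is not constant, by uniqueness of the Laplace transform. Since $\log3/\log2$ is irrational, one of the following cases occurs.
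\begin{enumerate}
\item $\mathcal L(2s)\neq\mathcal L(s)$ for some $s$. We put $\Sigma=\{s\}$ and $r_0(u)=1-2e^{-su}$. Then
\[
\int_0^\infty\beta\,(r_0^2)'\dif u=4\mathcal L(s)-4\mathcal L(2s)\neq0.
\]
\item $\mathcal L(2s)=\mathcal L(s)$ for all $s$, but $\mathcal L(3s)\neq\mathcal L(s)$ for some $s$. We put $\Sigma=\{s,2s\}$ and $r_0(u)=1-6e^{-su}+6e^{-2su}$. Then
\begin{align*}
\int_0^\infty\beta\,(r_0^2)'\dif u&=12\mathcal L(s)-48\mathcal L(2s)+72\mathcal L(3s)-36\mathcal L(4s)\\
&=72\big(\mathcal L(3s)-\mathcal L(s)\big)\neq0.
\end{align*}
\end{enumerate}
In both cases $|r_0(0)|=1$, and $r_0$ is orthogonal on $(0,\infty)$ to $\mathcal E=\lin\{e^{-\zeta u}:\zeta\in\Sigma\}$. As $\mathcal E$ is invariant under differentiation, integration by parts gives $\int r_0'v=-r_0(0)v(0)$ for $v\in\mathcal E$.

For small $|\varepsilon|$, let $r_\varepsilon\in1+\mathcal E$ be orthogonal to $\mathcal E$ with respect to the weight $1+\varepsilon\beta$. Its coefficients depend smoothly on $\varepsilon$. Testing with $r_0'\in\mathcal E$ yields
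\[
r_0(0)\big(r_\varepsilon(0)-r_0(0)\big)=\varepsilon\int_0^\infty\beta r_\varepsilon r_0'\dif u=\frac\varepsilon2\int_0^\infty\beta\,(r_0^2)'\dif u+O(\varepsilon^2).
\]
Hence $|r_\varepsilon(0)|>1$ for all small $\varepsilon$ of the appropriate sign. Fix such an $\varepsilon$ and let $\tau=\{p/\zeta:\zeta\in\Sigma\}$. We have $(1-\zeta u/p)_+^p\leq e^{-\zeta u}$, and the left side tends to the right side as $p\to\infty$. By dominated convergence, $R(1+\varepsilon\beta,\tau)\to r_\varepsilon(0)$. So Lemma \ref{lem:scales} applies for all sufficiently large $k$.\qed

\end{document}
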